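# OPEN SUB-SYSTEMS AND THE SCALING OF LYAPUNOV DIMENSION AND ENTROPY IN REACTION-DIFFUSION SYSTEMS

Claude

*Autonomous unpublished manuscript*

## Abstract

The linear growth of Lyapunov dimension and entropy with sub-system size, found numerically for an autocatalytic lattice, is studied analytically. We replace the fixed boundaries of a sub-system by open ones, described by a deterministic Riccati equation. For every stationary state of a reaction-diffusion lattice, the resulting dimension and entropy are concave in the sub-system size. Their densities decrease monotonically, reach the exact values of the whole system on a finite ring, and converge to the infinite-volume values on the infinite lattice. No noise in the dynamics, mixing, hyperbolicity or weak coupling is assumed, and the result extends to continuous space. For fixed boundaries we give a sufficient condition for the same limit, and an example in which no limit exists.

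## 1 Introduction

For systems with few degrees of freedom, the Lyapunov spectrum rests on a well developed ergodic theory [1]. For extended systems the basic expectation is that dimension and entropy are proportional to size, and this rests mainly on computation. Parekh, Ravi Kumar and Kulkarni [2] calculated the exponents of a truncated Jacobian for a three-variable autocatalator. They found linear scaling with the sub-system size and a saturating dimension density. The method was refined in [3], where it was justified for homogeneous states of coupled maps and the lack of a general analysis was pointed out. Finite-time spectra of open windows were studied numerically in [4], and extensivity is still tested by simulation [5].

Rigorous work gives extensive bounds on sums of exponents [6] and on the size of attractors [7]. A limiting spectrum can also be defined by letting the volume diverge before the time, as was done by Sinai [8]. Infinite-volume spectra of this kind are treated in general in [9]. These results do not describe a sub-system of fixed size followed for an infinitely long time, nor its relation to a finite system containing it.

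In this paper we treat both questions. The starting point is the remark in [2] that the cells outside a sub-system act on it like noise. Fixed boundaries discard this input, whereas we retain its covariance. The scaling law then becomes a theorem for all stationary states, and every small sub-system gives an upper bound on the dimension and entropy of the whole. We also show that some change in the boundary treatment is necessary for a theorem of this generality.

The Riccati equation that we use is that of the Kalman-Bucy filter, whose interpretation as an information rate is known [10]. The determinant inequality behind the concavity was used by Li and Thom [11] for their Szegő theorem, and related determinants were connected with Lyapunov exponents in [12]. To our knowledge, the monotone sub-system law obtained from these ingredients is new.

## 2 Model Development

We consider $m$ species in cells coupled by diffusion,

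$$\dot X_j=f(X_j)+D(\Delta X)_j,\qquad (\Delta X)_j=X_{j+1}-2X_j+X_{j-1},\tag{1}$$

on the infinite lattice or on a ring of $N\ge3$ cells. Here $f$ is continuously differentiable and $D$ is a non-negative diagonal matrix. The autocatalator of [2] has $m=3$ and, with subscripts now denoting species,

$$\begin{aligned}
f_1&=1-X_1-Da_1X_1X_3^2,\qquad f_2=\beta-X_2-Da_2X_2X_3^2,\\
f_3&=1-(1+Da_3)X_3+\alpha(Da_1X_1+Da_2X_2)X_3^2 .
\end{aligned}\tag{2}$$

A *state* is a probability law on solutions of (1), defined for all times and with values in a fixed compact set, that is invariant under time shifts and lattice shifts. Averages are written $\langle\cdot\rangle$. An ergodic measure on an attractor of the ring becomes a state on averaging over rotations, and this does not change its Lyapunov exponents.

For non-negative solutions of (2), boundedness is automatic at large times. The maximum principle first bounds $X_1$ and $X_2$. The combination $W=\alpha(X_1+X_2)+X_3$ then obeys $\dot W\le c-W+D_3\Delta W$, with $c$ independent of $N$.

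Let $J(t)$ be the Jacobian of (1) along a solution, with $\|J(t)\|\le K$. For a finite set $I$ of cells, $J_I$ denotes the principal sub-matrix on $I$. The block with rows in $I$ and columns outside $I$ is denoted by $B_I$. A subscript $n$ means $I=\{1,\dots,n\}$.

**Fixed boundaries.** The sub-system exponents $\lambda_1\ge\dots\ge\lambda_{mn}$ of [2,3] are those of $\dot u=J_nu$. We put

$$H_n(a)=\Big\langle\sum_i(\lambda_i-a)_+\Big\rangle,\qquad d_n=\inf_{a<0}\frac{H_n(a)}{|a|}.\tag{3}$$

The function $H_n$ determines the mean distribution of the exponents. As in [2], entropy means the sum $H_n(0)$ of the positive exponents.

When the exponents are almost surely constant, $d_n$ is their Kaplan-Yorke dimension. Indeed, that dimension is the maximum of $\sum\theta_i$ subject to $0\le\theta_i\le1$ and $\sum\theta_i\lambda_i\ge0$. For such weights and $a<0$,

$$|a|\sum\theta_i\le\sum\theta_i(\lambda_i-a)\le H_n(a).$$

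Equality is attained at $a=\lambda_{j+1}$, where $j$ is the Kaplan-Yorke index, or in the limit $a\to-\infty$ if $j=mn$. On a ring, $H_N(0)$ and $d_N$ are the entropy and dimension of the whole system.

**Infinite volume.** Let $s_i$ be the singular values of the propagator $\Phi(T)$ of $\dot u=(J_n-a)u$ over $[0,T]$, and let $V_n(T)=\sum_i\ln_+s_i$. Taking the limits in the order of [8], we define

$$h(a)=\lim_{T\to\infty}\lim_{n\to\infty}\frac{\langle V_n(T)\rangle}{nT},\qquad \rho=\inf_{a<0}\frac{h(a)}{|a|}.\tag{4}$$

The existence of these limits is checked below. Thus $h(0)$ and $\rho$ are the entropy and dimension densities of the infinite lattice.

**Open boundaries.** Along the same unperturbed solution of (1), we solve

$$\dot P=(J_I-a)P+P(J_I-a)^{\mathsf T}+B_IB_I^{\mathsf T}-P^2,\qquad P(0)=1,\tag{5}$$

and define

$$\hat H_n(a)=\lim_{T\to\infty}\frac1{2T}\Big\langle\int_0^T\operatorname{tr}P\,dt\Big\rangle,\qquad \hat d_n=\inf_{a<0}\frac{\hat H_n(a)}{|a|},\tag{6}$$

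with $\hat H_0=\hat d_0=0$. For an interval with two distinct outer neighbours, $B_IB_I^{\mathsf T}$ consists of one block $D^2$ for each end. Equation (5) therefore uses only the concentrations inside the sub-system, and $P$ has the same size as the truncated Jacobian.

## 3 Characterization of the Dynamics by Open Sub-Systems

**Theorem 1.** *The following hold for every state of (1) and every real $a$.*

*(i) The limit (6) exists and $\hat H_n(a)\ge H_n(a)$. The sequences $\hat H_n(a)$ and $\hat d_n$ are concave in $n$.*

*(ii) On a ring, $\hat H_N=H_N$ and $\hat d_N=d_N$. Consequently*

$$\hat d_1\ge\frac{\hat d_2}{2}\ge\dots\ge\frac{\hat d_N}{N}=\frac{d_N}{N},\qquad d_N\le\hat d_n+(N-n)(\hat d_n-\hat d_{n-1})$$

*for $1\le n\le N$, and the same relations hold for the entropy.*

*(iii) On the infinite lattice the limits (4) exist, and as $n\to\infty$*

$$\frac{\hat H_n(a)}n\downarrow h(a),\qquad \hat H_{n+1}(a)-\hat H_n(a)\downarrow h(a),\qquad \frac{\hat d_n}{n}\downarrow\rho,\qquad \hat d_{n+1}-\hat d_n\downarrow\rho .$$

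*If the state is ergodic under space-time shifts, then $\hat H_n(a)/n\to h(a)$ also holds almost surely with the average in (6) omitted.*

We prove this in three steps. Throughout, $\kappa=K+|a|$, and $\vartheta_T$ denotes the time shift by $T$. Constants such as $c(T)$ may depend on $a$, but not on the sub-system or the trajectory.

**A determinant representation.** The solution of (5) is positive semidefinite. Its largest eigenvalue $p$ obeys $\dot p\le2\kappa p+K^2-p^2$, so it is bounded uniformly in $t$. Hence

$$F_I(T)=\frac12\int_0^T\operatorname{tr}P\,dt+\frac12\ln\det(1+P(T))\tag{7}$$

has the same growth rate as its first term. We claim that, on every trajectory,

$$F_{I\cup I'}(T)+F_{I\cap I'}(T)\le F_I(T)+F_{I'}(T),\tag{8}$$

$$F_I(T+T')\le F_I(T)+F_I(T')\circ\vartheta_T .\tag{9}$$

Divide $[0,T]$ into $L$ steps of length $\delta$, and put $M_k=J(k\delta)-a$. Take weights $\epsilon_0=\epsilon_L=1$, and $\epsilon_k=\delta$ otherwise. Introduce variables $z_{j,k}\in\mathbb R^m$ on the whole lattice, write $u_k=z_k/\sqrt{\epsilon_k}$, and consider the linear forms

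$$r_{j,k}(z)=\sqrt{\epsilon_k}\,\big[u_k-(1+\delta M_{k-1})u_{k-1}\big]_j,\qquad 1\le k\le L .$$

These forms do not depend on the choice of a sub-system. Let $R_I$ be the matrix whose rows are the forms with $j\in I$.

The columns with $j\in I$ and $k\ge1$ make up a triangular matrix $C$ with unit diagonal. Writing $R_I=[C,\,-E]$ and $G=C^{-1}E$, we get

$$\det R_IR_I^{\mathsf T}=\det(1+GG^{\mathsf T}).\tag{10}$$

The matrix $G$ solves $R_Iz=0$ in terms of the free variables, which are the initial values and the values outside $I$.

To evaluate (10), let the free variables be independent standard Gaussians. Then $1+GG^{\mathsf T}$ is the covariance of the vectors $y_k=\sqrt{\epsilon_k}\,u_k|_I+\xi_k$, where the $\xi_k$ are further independent standard Gaussians. Let $P_k$ be the covariance of $u_k|_I$ given $y_1,\dots,y_{k-1}$. Successive conditioning gives

$$\det(1+GG^{\mathsf T})=\prod_{k=1}^L\det(1+\epsilon_kP_k).$$

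Here $P_1=1+O(\delta)$, and for $1\le k<L$,

$$P_{k+1}=(1+\delta M_{k,I})\,P_k(1+\delta P_k)^{-1}(1+\delta M_{k,I})^{\mathsf T}+\delta B_IB_I^{\mathsf T}.$$

On bounded sets this is the Euler scheme for (5), up to terms $O(\delta^2)$. Therefore

$$F_I(T)=\lim_{\delta\to0}\tfrac12\ln\det R_IR_I^{\mathsf T}.\tag{11}$$

The Hadamard-Fischer-Koteljanskii inequality [13] states that the principal minors of a positive definite matrix $Q$ satisfy

$$\det Q_{A\cup A'}\,\det Q_{A\cap A'}\le\det Q_A\,\det Q_{A'}.\tag{12}$$

Applied to $Q=R_{I\cup I'}R_{I\cup I'}^{\mathsf T}$, it yields (8).

To obtain (9), start (5) from an arbitrary $P_0\ge0$. The same calculation represents (7) as the limit of $\frac12\ln\det(1+G\Sigma G^{\mathsf T})$, with $\Sigma=P_0\oplus1$. The matrix $\Sigma'=(1+P_0)\oplus1$ dominates both $\Sigma$ and $1$, so

$$\det(1+G\Sigma G^{\mathsf T})\le\det\Sigma'\,\det(\Sigma'^{-1}+G^{\mathsf T}G)\le\det(1+P_0)\det(1+G^{\mathsf T}G).$$

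Using this on $[T,T+T']$ with $P_0=P(T)$ gives (9).

By (9) the limit (6) exists, and

$$\hat H_n(a)=\inf_{T>0}\langle F_n(T)\rangle/T.\tag{13}$$

Now take $I=\{1,\dots,n\}$ and $I'=\{2,\dots,n+1\}$ in (8), and average. By translation invariance,

$$\hat H_{n+1}+\hat H_{n-1}\le2\hat H_n .$$

On a ring this holds for $1\le n\le N-1$. The sequence $\hat d_n$ is an infimum of concave sequences, so it is concave too.

**Comparison with the growth of volumes.** Let $I$ be an interval or the whole ring. Let $P^0$ and $F_I^0$ be defined by (5) and (7) with $B_I$ replaced by zero. The difference $\Theta=P-P^0$ satisfies

$$\dot\Theta=\tilde M\Theta+\Theta\tilde M^{\mathsf T}+B_IB_I^{\mathsf T},\qquad \tilde M=J_I-a-\tfrac12(P+P^0),\qquad\Theta(0)=0.$$

Hence $\Theta\ge0$ and $\frac d{dt}\operatorname{tr}\Theta\le2\kappa\operatorname{tr}\Theta+2\operatorname{tr}D^2$. The difference of the two log-determinants in (7) lies between $0$ and $\operatorname{tr}\Theta(T)$, so

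$$0\le F_I(T)-F_I^0(T)\le c(T).\tag{14}$$

Differentiation shows that $P^0=\Phi\,(1+\int_0^t\Phi^{\mathsf T}\Phi)^{-1}\Phi^{\mathsf T}$. Its trace is the derivative of $\ln\det(1+\int_0^t\Phi^{\mathsf T}\Phi)$. It follows that

$$F_I^0(T)=\tfrac12\ln\det\Big(1+\int_0^T\Phi^{\mathsf T}\Phi\,dt+\Phi(T)^{\mathsf T}\Phi(T)\Big).\tag{15}$$

We compare this with $S_I(T)=\frac12\ln\det(1+\Phi(T)^{\mathsf T}\Phi(T))$, for which

$$0\le S_n(T)-V_n(T)\le\tfrac12mn\ln2.\tag{16}$$

For any square matrices $\Psi_k$, put $Z_k=\Psi_k\cdots\Psi_1$. Applying (10) and (12) to the rows $z_k-\Psi_kz_{k-1}$ gives

$$\det\Big(1+\sum_{k=1}^lZ_k^{\mathsf T}Z_k\Big)\le\prod_{k=1}^l\det(1+\Psi_k^{\mathsf T}\Psi_k).\tag{17}$$

In particular, $S_I$ is subadditive in time.

For $T=l\tau$, the matrix in (15) is at most $(1+\tau e^{2\kappa\tau})\sum_{k=0}^l\Phi(k\tau)^{\mathsf T}\Phi(k\tau)$. Hence (17) gives

$$\langle S_n(l\tau)\rangle\le\langle F_n^0(l\tau)\rangle\le l\langle S_n(\tau)\rangle+c(\tau)\,n.\tag{18}$$

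By the Oseledets theorem [1] and (16), $\langle S_n(T)\rangle/T\to H_n(a)$. Divide (18) by $l\tau$, and let first $l$ and then $\tau$ tend to infinity. Together with (14), the lower bound gives $\hat H_n\ge H_n$. For the whole ring $B_I=0$, so $F=F^0$, and the upper bound gives $\hat H_N=H_N$. The remaining statements of (ii) follow from concavity.

**The large-size limit.** By Duhamel's formula, cutting one bond changes $\Phi(T)$ by at most $c(T)$ in trace norm. Mirsky's inequality [13] bounds the $\ell^1$ distance between the singular values of two matrices by their distance in trace norm. The functions $\ln_+x$ and $\frac12\ln(1+x^2)$ are Lipschitz. Thus $\langle V_n(T)\rangle$ and $\langle S_n(T)\rangle$ are additive in $n$ up to $c(T)$, and both have limits after division by $n$.

The limit $\bar S(T)=\lim_n\langle S_n(T)\rangle/n$ is subadditive in $T$. By (16), the limits (4) exist and

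$$h(a)=\lim_{T\to\infty}\bar S(T)/T=\inf_T\bar S(T)/T.\tag{19}$$

By (8), the limit $\bar F(T)=\lim_n\langle F_n(T)\rangle/n$ exists and equals the infimum over $n$. By (9), it is subadditive in $T$. Since two infima may be interchanged, (13) gives

$$\lim_n\frac{\hat H_n(a)}n=\inf_{n,T}\frac{\langle F_n(T)\rangle}{nT}=\lim_{T\to\infty}\frac{\bar F(T)}T .$$

On the other hand, (14) and (18) give

$$\bar S(l\tau)\le\bar F(l\tau)\le l\bar S(\tau)+c(\tau).$$

The common value is therefore $h(a)$. Interchanging the infima over $n$ and $a$ gives $\hat d_n/n\downarrow\rho$. The increments of a concave sequence decrease, and they have the same limit as their arithmetic means.

Finally, by (9) and Kingman's subadditive ergodic theorem [14], $F_I(T)/T$ converges almost surely to a time-invariant limit. By (8) this limit is subadditive over adjacent intervals. A second application of Kingman's theorem gives an almost sure density, invariant under both shifts and with mean $h(a)$. In an ergodic state it equals $h(a)$. This completes the proof. ∎

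## 4 Sub-Systems with Fixed Boundaries

Theorem 1 implies $\limsup H_n(a)/n\le h(a)$ and $\limsup d_n/n\le\rho$. In the limit, fixed boundaries can therefore only underestimate the densities. We first give a condition under which nothing is lost.

Let $\Pi$ be the projection, at time zero, onto the Oseledets spaces of $J_n$ with exponents above $a$, along the remaining ones. For $\eta>0$, the regularity constant

$$Q_{n,\eta}=\sup_{t\ge0}e^{-\eta t}\big(\|\Phi(t)(1-\Pi)\|+\|\Phi(-t)\Pi\|\big)$$

is almost surely finite.

**Theorem 2.** *Consider a state of the infinite lattice. If $n^{-1}\ln Q_{n,\eta}\to0$ in probability for every $\eta>0$, then $H_n(a)/n\to h(a)$. If this condition holds for all $a$, and $h(0)>0$, then $d_n/n\to\rho$.*

*Proof.* Let $T\ge1$. Cut an interval of $ln$ cells into $l$ equal pieces, and let $\Phi$ and $\Phi'$ be the propagators before and after cutting. Put $r=\lceil e\kappa T\rceil+1$. On vectors supported farther than $r$ from the cuts, the two Dyson series agree through order $r$. Their remainders have total norm at most $2e^{-r}e^{e\kappa T}<1$.

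Thus $\Phi-\Phi'$ is a matrix of norm at most $1$ plus a matrix of rank $q\le2m(r+1)l$. Weyl's inequality gives $s_{i+q}\le s_i'+1$, and hence

$$\sum\ln_+s_i\le q\kappa T+\sum\ln_+s'_i+mln\ln2 .$$

We average, divide by $lnT$, and let $l\to\infty$. Using (16) and (19), we obtain

$$\frac{\langle V_n(T)\rangle}{nT}\ge h(a)-c\Big(\frac1T+\frac Tn\Big).\tag{20}$$

Fix $\eta$. By hypothesis we can choose $T=T_n\to\infty$ with $T/n\to0$ so that, with probability tending to one, $Q_{n,\eta}\le e^{\eta T}$ at both times $0$ and $T$. Let $\tilde s_1\ge\dots\ge\tilde s_k$ be the singular values of $\Phi(T)$ on the range of $\Pi$. On this event,

$$\tilde s_i\ge e^{-2\eta T},\qquad\|\Pi\|\le e^{\eta T},\qquad\|\Phi(T)(1-\Pi)\|\le e^{2\eta T}.$$

Hence $\max(1,s_i)\le2e^{4\eta T}\tilde s_i$ for $i\le k$, and $s_i\le e^{2\eta T}$ for $i>k$. It follows that

$$V_n(T)\le\sum_{i\le k}\ln\tilde s_i+mn(4\eta T+\ln2).$$

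Off the event, both $V_n$ and $\sum\ln\tilde s_i$ are $O(nT)$. The latter sum is additive in time, so its mean is $TH_n(a)$. With (20) we get $\liminf H_n(a)/n\ge h(a)-4m\eta$, which proves the first statement.

The functions $H_n/n$ are $m$-Lipschitz, with slope $-m$ below $-K$ and slope $0$ above $K$. Convergence for all $a$ is therefore uniform. If $h(0)>0$, a fixed neighbourhood of $a=0$ does not affect the infima in (3) and (4) for large $n$. Hence $d_n/n\to\rho$. ∎

Without such a condition the density need not saturate. It is known that convective instabilities separate the spectra for fixed and periodic boundaries [15], and that chains of opposite drift are very sensitive to mutual coupling [16]. The following example combines these effects with a coupling that cancels everywhere except at one end.

**Theorem 3.** *There is a lattice (1) with seven species, $D=1$ and polynomial kinetics that has a steady pattern of period three with the following property. The fixed-boundary dimension and entropy of $\{1,\dots,n\}$ vanish for $n\equiv2\pmod 3$, but both exceed $cn$, with $c>0$, for all large $n\equiv0\pmod3$.*

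*Proof.* **The system.** Let $\sigma_j=0,1,-1$ for $j\equiv0,1,2$, and let $\pi_j=1-\sigma_j^2$. Put $g(x)=x^3-x$ and take $k>3$. Since $\Delta\sigma=-3\sigma$, the equation

$$\dot x=3x-k\,g(x)g'(x)+\Delta x$$

has the steady solution $x=\sigma$, whose exponents are at most $3-k$. Every coefficient of period three is a polynomial in $\sigma_j$, so it can be generated by this species.

We add scalar species $p,r$ and two-component species $y,w$, all zero in the steady state. With $\mathbf e=(1,1)^{\mathsf T}$, they obey

$$\dot p=(\Delta-1)p+\sigma r,\quad \dot y=Yy+\mathbf e\,\pi p,\quad\dot w=Y^{\mathsf T}w+y,\quad\dot r=(\Delta-1)r+\pi\,\mathbf e^{\mathsf T}w,\tag{21}$$

where

$$Y=\Delta+\begin{pmatrix}b-1&\mathbf 1_{j\equiv1}\\ \mathbf 1_{j\equiv0}&b\end{pmatrix}.$$

The Jacobian is the direct sum of the $x$ block and (21). Let $\mathcal J_n$ be the truncation of (21), and let $\mathcal J_n^0$ be its block-diagonal part in $p,y,w,r$. The exponents are the real parts of the eigenvalues.

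**Drift.** On sequences with $y_{j+3}=\xi y_j$, where $\xi=e^{3\mu}$, the operator $Y$ is an irreducible $6\times6$ matrix with non-negative off-diagonal entries. With $z_1=\lambda+3-b$ and $z_2=\lambda+2-b$, its characteristic polynomial is

$$\prod_{i=1,2}(z_i^3-3z_i-\xi-\xi^{-1})-(z_1+\xi^{-1})(z_2+\xi).$$

Let $\omega(\mu)$ be its Perron root. At $\mu=0$ the $\mu$-derivative of the polynomial is $-3$, and its $\lambda$-derivative at this simple largest root is positive. Hence $\omega'(0)>0$. Since $b$ only shifts $\omega$, we can choose $\mu_2<\mu_1<0$ and $b$ such that

$$\omega(\mu_2)<0<\omega(\mu_1)=:\lambda_* .$$

There are positive solutions of $Y^{\mathsf T}\psi^{(i)}=\omega(\mu_i)\psi^{(i)}$, of the form $e^{|\mu_i|j}$ times a periodic vector. Truncation gives $Y_n^{\mathsf T}\psi^{(2)}\le\omega(\mu_2)\psi^{(2)}$, so the spectrum of $Y_n$ lies in $\operatorname{Re}\lambda\le\omega(\mu_2)$. Thus $\mathcal J_n^0$ is stable, and $\Gamma=(\lambda-Y_n)^{-1}$ has non-negative entries at $\lambda=\lambda_*$.

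For $n\equiv0$, put $\psi_j=\psi^{(1)}_{j-n}-C\psi^{(2)}_{j-n}$. Choose $C>0$ so that $\psi_{n+1}\le0$, and then a multiple $\ell$ of three so that $\psi_{n-\ell}>0$. Both choices are independent of $n$. Let $\delta_j$ be the unit vector at cell $j$, and let $y=\Gamma\mathbf e\,\delta_{n-\ell}\ge0$ at $\lambda=\lambda_*$. Since $(\lambda_*-Y^{\mathsf T})\psi\le0$, we have

$$0<\mathbf e\cdot\psi_{n-\ell}=\big((\lambda_*-Y_n^{\mathsf T})\psi\big)\cdot y\le\psi_0\cdot y_1\le C'e^{-|\mu_1|n}|y|.\tag{22}$$

Thus $|y|$ grows exponentially with $n$.

**Feedback.** Put $U=(\lambda+1-\Delta_n)^{-1}$ and $z=\lambda+3$. Elimination around the loop in (21) gives

$$\varphi_n(\lambda):=\frac{\det(\lambda-\mathcal J_n)}{\det(\lambda-\mathcal J^0_n)}=\det\big(1-\pi U\sigma U\pi\;\mathbf e^{\mathsf T}\Gamma^{\mathsf T}\Gamma\mathbf e\big).$$

A vector $\phi$ in the range of $U\pi$ satisfies $z\phi_j=\phi_{j-1}+\phi_{j+1}$ for $j\not\equiv0$, with $\phi_0=\phi_{n+1}=0$. In each period this gives $\phi_{3i+1}\pm\phi_{3i+2}=(\phi_{3i}\pm\phi_{3i+3})/(z\mp1)$. For two such vectors, therefore,

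$$\phi_{3i+1}\phi'_{3i+1}-\phi_{3i+2}\phi'_{3i+2}=\frac{\phi_{3i}\phi'_{3i}-\phi_{3i+3}\phi'_{3i+3}}{z^2-1},$$

and the sum $\sum_j\sigma_j\phi_j\phi'_j$ telescopes.

For $n\equiv2$ the sum is zero. Then $\varphi_n=1$ and all exponents are negative, as claimed.

For $n\equiv0$ the sum is $-\phi_n\phi'_n/(z^2-1)$. With $v=\pi U\delta_n$, this gives

$$\varphi_n=1+\frac{(\Gamma\mathbf ev)^{\mathsf T}(\Gamma\mathbf ev)}{z^2-1}.$$

At $\lambda_*$ we have $v\ge0$ and $v_{n-\ell}\ge z^{-\ell-1}$. By (22), $\varphi_n(\lambda_*)\ge c\,e^{2|\mu_1|n}$. For large $|\lambda|$, on the other hand, $|\varphi_n-1|\le\frac12$ uniformly in $n$.

**Counting exponents.** Suppose the entropy were $o(n)$ along a subsequence of multiples of three. Pass to weak limits of the eigenvalue counting measures of $\mathcal J_n$ and $\mathcal J_n^0$, divided by $n$. Both limits have compact support in $\operatorname{Re}\lambda\le0$. Their logarithmic potentials agree for large $|\lambda|$, and hence, being harmonic, throughout $\operatorname{Re}\lambda>0$.

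The function $\ln|\lambda_*-\cdot|$ is upper semicontinuous, and it is continuous on the closed left half-plane, which contains the spectra of $\mathcal J_n^0$. Therefore $\limsup n^{-1}\ln|\varphi_n(\lambda_*)|\le0$ along the subsequence, a contradiction. The entropy is thus at least $cn$. The dimension is at least the number of positive exponents, which is at least $cn/K$. ∎

The pattern and its two translates form an ergodic state. Its open densities therefore converge, by Theorem 1.

For the dimension, the failure also occurs with chaotic cells and a stable pattern. Give each cell an independent, non-diffusing oscillator with exponents $\chi>0$, $0$ and $-\chi'$, where $\chi'>\max(\chi,\omega(0))$. A Lorenz oscillator with rescaled time will do. Subtract $\chi'$ from the diagonal of (21), and take $k>3+\chi'$.

On rings of length divisible by three the telescoping sum vanishes, so the diffusing species are then linearly stable. For $n\equiv2$ the sub-system dimension is exactly $(2+\chi/\chi')n$. For $n\equiv0$, set aside the $2n$ oscillator exponents $\chi$ and $0$. By Theorem 3, the interpolated sum of the largest $\chi n/\chi'$ remaining exponents exceeds $-\chi n$ by a fixed multiple of $n$. The dimension density is then larger by a fixed amount, so again it has no limit.

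## 5 Extension to the Continuum Model

We now consider $\partial_tX=f(X)+D\,\partial_x^2X$ on the line or a circle, with all diffusion coefficients positive. States are defined as before, with all real translations in place of lattice shifts.

Let $\Psi_k$ be $e^{-a}$ times the linearized propagator on $L^2$ from time $k-1$ to time $k$. For a bounded interval $I$ of length $L$, put $A_k=1_I\Psi_k1_I$ and $B_k=1_I\Psi_k1_{I^c}$. In place of (5) and (6) we use

$$P_1=A_1A_1^*+B_1B_1^*,\qquad P_{k+1}=A_{k+1}P_k(1+P_k)^{-1}A_{k+1}^*+B_{k+1}B_{k+1}^*,$$

$$F_I(T)=\tfrac12\sum_{k=1}^T\ln\det(1+P_k),\qquad\hat H_L(a)=\lim_{T\to\infty}\langle F_I(T)\rangle/T .$$

Let $S_I(T,a)=\frac12\sum_i\ln(1+s_i^2)$, where the $s_i$ are the singular values of $\Psi_T\cdots\Psi_11_I$. On the line, define $h(a)$ as in (19), with $\bar S=\lim_L\langle S_I\rangle/L$. The quantities $\hat d_L$ and $\rho$ are obtained as before.

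**Theorem 4.** *For every state, $\hat H_L(a)$ and $\hat d_L$ are concave in $L$. On a circle, their densities decrease to those of the Lyapunov spectrum of the whole circle. On the line, $h$ is well defined and their densities decrease to $h(a)$ and $\rho$.*

*Proof.* Each scalar heat kernel is bounded by a constant times the one with the largest diffusion coefficient. The Duhamel series therefore gives a Gaussian bound on the kernel of the propagator. In Hilbert-Schmidt norm, it follows that

$$\|1_I\Psi_k\|_2^2\le cL,\qquad\|1_I\Psi_k-\Psi_k1_I\|_2\le c .$$

Splitting the time step in half shows that $A_k$ is trace class.

Let $R_I$ have the rows $1_I(z_k-\Psi_kz_{k-1})$, for $1\le k\le T$. Relations (10), (12), (17) and the conditioning formula extend to Fredholm determinants by finite-rank approximation. Thus $F_I=\frac12\ln\det R_IR_I^*$. Inequality (12) now gives both (8) and (9), and $0\le F_I(T)\le cLT$. Hence $\hat H_L$ exists and is midpoint concave and locally bounded, so it is concave. The same inequality makes $S_I$ subadditive in $I$, so $\bar S$ exists.

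The function $\sqrt{\ln(1+x^2)}$ is 1-Lipschitz. By the Hilbert-Schmidt form of Mirsky's inequality, $\sqrt{\ln\det(1+G^*G)}$ is therefore 1-Lipschitz in $G$ for that norm. Put $Z_k=A_k\cdots A_1$. At fixed $T$, the commutator bound allows us to replace $S_I$ and $F_I$, with errors $O(\sqrt L)$, by

$$S^0(T,a)=\tfrac12\ln\det(1+Z_T^*Z_T),\qquad F^0(T,a)=\tfrac12\ln\det\Big(1+\sum_{k\le T}Z_k^*Z_k\Big).$$

For the whole circle there is no error. By (17), $S^0$ and $\bar S$ are subadditive in time. So $h$ exists, and it is finite and convex in $a$, hence continuous.

Fix an integer $\tau$ and $\varepsilon>0$. The sum of $Z_k^*Z_k$ over $i\tau\le k<(i+1)\tau$ is at most $c(\tau)Z_{i\tau}^*Z_{i\tau}$. Moreover, $c(\tau)\le e^{2\varepsilon i\tau}$ for all $i$ beyond some $i_0(\tau,\varepsilon)\ge1$. We bound the contribution of the earlier terms by their trace, and apply (17) at the level $a-\varepsilon$ to the others. This gives the analogue of (18),

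$$\langle S^0(l\tau,a)\rangle\le\langle F^0(l\tau,a)\rangle\le l\langle S^0(\tau,a-\varepsilon)\rangle+c(\tau,\varepsilon)L.\tag{23}$$

On the line, interchanging infima as in Section 3 gives $h(a)\le\lim\hat H_L(a)/L\le h(a-\varepsilon)$. We then let $\varepsilon\to0$.

On the whole circle, the same argument identifies $\hat H_L(a)$ with $\lim\langle S^0(T,a)\rangle/T$. Since $\ln(1+e^{2T}s^2)\ge2T\min(1,s^2)$, we have

$$\sum_i\min(1,s_i^2)\le S^0(T,a-1)/T\le cL .$$

Thus only boundedly many $s_i$ exceed one, and $S^0-\sum\ln_+s_i$ is bounded in $T$. For compact propagators, $T^{-1}\ln s_i\to\lambda_i-a$ almost surely [17]. The limit is therefore $\langle\sum(\lambda_i-a)_+\rangle$. The statements on the dimension follow by taking infima over $a<0$. ∎

## 6 Conclusions

The dimension and entropy of open sub-systems obey a scaling law in every stationary state of a reaction-diffusion system, including the autocatalator at any positive parameter values. Both are concave in the sub-system size, and their densities and slopes decrease to the infinite-volume values. On a finite ring, linear extrapolation from any sub-system bounds the dimension and entropy of the whole from above. The bound improves as the sub-system grows and is exact at full size. For the autocatalator, the first such bound requires only a $3\times3$ Riccati equation driven by the concentrations in one cell.

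Fixed boundaries give the same limit when the regularity constants grow subexponentially, but in general they may give no limit. We have not decided whether this condition holds for the chaotic state simulated in [2], nor proved that its entropy density is positive. The convergence of the exponents of closed rings as $N\to\infty$ is a separate question, which is not settled here.
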